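\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\meo}{meo}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\Z#1{{\bf Z}(#1)}
\def\Fit#1{{\bf F}(#1)}
\def\Op#1#2{{\bf O}_{#1}(#2)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\begin{document}

\title[Automorphisms with few cycles]{Arc-transitive graphs admitting an automorphism with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

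\begin{abstract}
We prove the conjecture of Giudici, Kov\'acs, Li and Verret that, for odd $k$, a connected cubic arc-transitive $k$-circulant has at most $6k^2$ vertices. We also obtain a bound quadratic in $k$ for every odd valency, as a consequence of a structure theorem for vertex-transitive graphs of bounded valency.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

A graph is a \emph{$k$-circulant} (or \emph{$k$-multicirculant}) if it has an automorphism with exactly $k$ cycles on the vertices, all of the same length. This paper asks how large a connected arc-transitive $k$-circulant of given valency can be. For cubic graphs the answer depends on the parity of $k$. The only examples with $k=1$ are $K_4$ and $K_{3,3}$, and the classifications in~\cite{FK,KKMW,Pis} give infinitely many examples for $k=2,4$ but only finitely many for $k=3,5$.

In 2016, Giudici, Kov\'acs, Li and Verret~\cite{GKLV} constructed infinitely many cubic arc-transitive $k$-circulants for each even $k$, and one of order $6k^2$ for each odd $k$. They conjectured that, for odd $k$, the order is never greater than $6k^2$~\cite[Conjecture~1.5]{GKLV}, and they proved this when $k$ is squarefree and coprime to $6$~\cite[Theorem~1.3]{GKLV}. To our knowledge, no further cases have been settled since.

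Here we prove the conjecture, and we show that a quadratic bound holds in every odd valency. All groups and graphs are finite, and graphs are simple and undirected. Our proofs depend on the Classification of Finite Simple Groups, but involve no computer calculations.

\subsection{Main theorems and proof strategy.}

The first part of our main theorem is the conjecture.

\begin{theorem}\label{MAIN}
Let $\Gamma$ be a connected arc-transitive $k$-circulant of order $n$ and valency $d\geq 3$, where $k$ and $d$ are odd.
\begin{enumerate}
\item[(i)] If $d=3$, then $n\leq 6k^2$.
\item[(ii)] In general $n\leq c_dk^2$, where $c_d$ depends only on $d$.
\end{enumerate}
\end{theorem}

The bound in~(i) is attained for every odd $k$ by~\cite[Proposition~1.4]{GKLV}, and the exponent in~(ii) is best possible for every odd $d$ by Remark~\ref{sharp}.

We also determine when the parity conditions can be dropped. The \emph{local action} of a $G$-arc-transitive graph is the permutation group induced by a vertex stabiliser $G_v$ on the neighbours of $v$. Cycles of an automorphism are always taken on the vertex set, and include fixed points.

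\begin{theorem}\label{LOCAL}
Let $R$ be a transitive permutation group of degree $d\geq 3$, with derived subgroup $R'$.
\begin{enumerate}
\item[(i)] Suppose that $R'$ is transitive. If $\Gamma$ is a connected $G$-arc-transitive graph with local action $R$, and $G$ contains an element with at most $k$ cycles, then $\Gamma$ has order at most $c_dk^2$, where $c_d$ depends only on $d$.
\item[(ii)] Suppose that $R'$ is intransitive. Then there are infinitely many connected $G$-arc-transitive graphs with local action $R$ in which $G$ contains an element with exactly $2d$ cycles, all of the same length.
\end{enumerate}
\end{theorem}

Theorems~\ref{MAIN}~(ii) and~\ref{LOCAL}~(i) are deduced from the following result. For $N\trianglelefteq G$, the \emph{normal quotient} $\Gamma_N$ has the $N$-orbits as its vertices, two distinct orbits being adjacent if some edge of $\Gamma$ joins them.

\begin{theorem}\label{STRUCT}
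For each $d\geq 3$ there is a constant $c$ with the following property. If $\Gamma$ is a connected graph of valency $d$ and $G\leq\Aut(\Gamma)$ is vertex-transitive, then $G$ has a normal subgroup $N$, with orbits of length $b$ say, such that
\begin{enumerate}
\item[(i)] every element of $N$ has order at most $c\sqrt{b}$;
\item[(ii)] $G/N$ is faithful on $\Gamma_N$ and has a self-centralising cyclic normal subgroup $Z$;
\item[(iii)] if $G$ contains an element with at most $k$ cycles, then $b\leq c^2k^2$;
\item[(iv)] if $G$ is arc-transitive, then $Z$ is semiregular with at most two orbits on the vertices of $\Gamma_N$, and $|G/N:Z|$ divides $2d$.
\end{enumerate}
\end{theorem}

Our starting point is the idea used by Guest, Morris, Praeger and Spiga~\cite{GMPScycles} to classify the primitive groups containing a permutation with at most four cycles. A permutation of degree $n$ with at most $k$ cycles has order at least $n/k$. One may therefore forget its cycle structure, and play its order against upper bounds for element orders in simple groups and wreath products.

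For graphs, this has a further benefit. Semiregularity may be lost on passing to a normal quotient, whereas an inequality such as $|g|^2>6n$ survives factoring out a semiregular normal subgroup $L$ whose elements have order at most $\sqrt{|L|}$. Such a subgroup $L$ is nearly always available, unless the generalised Fitting subgroup is close to being cyclic or the quotient has smaller valency. From the hypothesis that $k$ is odd we retain only the fact that some power of $g$ reverses an edge, and this too passes to quotients.

Normal quotients are a standard tool, see for instance~\cite{Lor}. The square root threshold is familiar from Lucchini's theorem~\cite{Luc} that a core-free cyclic subgroup of a non-trivial group $G$ has order less than $\sqrt{|G|}$. Here we need to compare element orders with the number of vertices rather than with $|G|$, and vertex stabilisers may be arbitrarily large.

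\subsection{Motivation.}
Symmetric $k$-circulants have mostly been classified one value of $k$ and one valency at a time. Theorem~\ref{MAIN} shows that the list is finite whenever $kd$ is odd. For the remaining parameters, Theorem~\ref{STRUCT} shows that every connected arc-transitive $k$-circulant has a normal quotient, with fibres of size $O_d(k^2)$, that is a $1$-circulant or a $2$-circulant.

Automorphisms whose cycles have different lengths have been studied in small valency by Poto\v{c}nik, Toledo and Verret~\cite{PTV}, and Poto\v{c}nik and Toledo~\cite{PT} determined the cubic vertex-transitive graphs with an automorphism of order at least $n/3$. Theorem~\ref{STRUCT} is less explicit, but it applies to all valencies, and it gives a non-trivial quotient as soon as there is an automorphism with at most a small multiple of $\sqrt n$ cycles.

Finally, a $2$-transitive group of degree at least $3$ has transitive derived subgroup. So Theorem~\ref{LOCAL} implies that there are only finitely many connected $2$-arc-transitive $k$-circulants of each valency $d\geq 3$, for every $k$. This contains the theorem of Conder, Li and Poto\v{c}nik~\cite{CLP} that only finitely many connected $2$-arc-transitive graphs of valency $d$ have order $kp$ with $p$ prime, because an automorphism of prime order $p>d$ is semiregular.

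\subsection{Structure of the paper}
Section~\ref{sec:orders} contains the estimates on element orders that we need. In Section~\ref{sec:cubic} we treat cubic graphs and prove Theorem~\ref{MAIN}~(i). In Section~\ref{sec:kernels} we bound the element orders in the kernel of the action on a normal quotient, for arbitrary valency. These bounds are combined in Section~\ref{sec:final} to prove the remaining theorems.

\section{Element orders in $p$-groups and simple groups}\label{sec:orders}

In this section we show that, in the groups that will arise as normal subgroups, element orders rarely exceed the square root of the group order.

\begin{notation}{\rm
For a group $X$, let $\meo(X)$ be the maximum order of an element of $X$, and put
\[\rho(X)=|X|/\meo(X)^2.\]
We write $\Z X$, $\Phi(X)$, $\Fit X$ and $\Op pX$ for the centre, the Frattini subgroup, the Fitting subgroup and the largest normal $p$-subgroup of $X$. For a set $\pi$ of primes, $a_\pi$ is the $\pi$-part of the integer $a$. The letter $T$ always denotes a non-abelian simple group, and $\mu(T)$ is the exponent of its Schur multiplier. We take the orders, multipliers and outer automorphism groups of the simple groups from~\cite{ATLAS}.

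A \emph{component} of $X$ is a quasisimple subnormal subgroup. If $X$ has no component, then $\cent X{\Fit X}\leq\Fit X$. If $L$ is the normal closure in $X$ of a component, then $L$ is perfect, $L$ centralises $\Fit X$, and $L/\Z L\cong T^t$ is a chief factor of $X$, for some $T$ and $t$.}
\end{notation}

\begin{lemma}\label{cyclic}
If $Z$ is a self-centralising cyclic normal subgroup of $X$, then $X/Z$ is abelian and $\meo(X)=|Z|$.
\end{lemma}
\begin{proof}
The group $X/Z$ embeds in the group of units modulo $|Z|$. Let $g\in X$ and $Y=\langle g\rangle\cap Z$. As $g$ centralises $Y$, the image of $\langle g\rangle$ consists of residues congruent to $1$ modulo $|Y|$. There are $|Z:Y|$ such residues, and so $|g|\leq |Y|\,|Z:Y|=|Z|$.
\end{proof}

\begin{lemma}\label{pgroup}
Let $P$ be a $p$-group that is not cyclic, dihedral of order at least $8$, semidihedral or generalised quaternion. Then $P$ has a characteristic subgroup $L\neq 1$ such that $\rho(L)\geq 1$ and $\Phi(L)$ is elementary abelian or trivial. If $p$ is odd, then $L$ can be chosen of exponent $p$.
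\end{lemma}
\begin{proof}
Suppose that $p$ is odd. Then $P$ has a normal subgroup $C_p\times C_p$ (see~\cite[Theorem~5.4.10]{Gor}), and this lies in the second centre ${\bf Z}_2(P)$. The group $L=\Omega_1({\bf Z}_2(P))$ has class at most $2$, and hence exponent $p$. As $|L|\geq p^2$ and $\Phi(L)=L'\leq\Z L$, we are done.

Suppose that $p=2$. If $P$ has a non-cyclic characteristic abelian subgroup $A$, then take $L=\Omega_1(A)$. Otherwise, by a theorem of P.~Hall~\cite[Theorem~5.4.9]{Gor}, $P$ is a central product $ES$, where $E$ is trivial or extraspecial, and $S$ is cyclic or is dihedral, semidihedral or generalised quaternion of order at least $16$. Our hypothesis gives $E\neq 1$. Now $\cent P{\Phi(P)}=ES_0$, where $S_0$ is a cyclic subgroup of $S$ of largest order. The elements of $ES_0$ of order dividing $4$ form the characteristic subgroup $L=E\,\Omega_2(S_0)$, and $|\Phi(L)|=2$. If $|E|=8$, then $P\neq E$ and so $|S_0|\geq 4$. Thus $|L|\geq 16$ in all cases, and $\rho(L)\geq 1$.
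\end{proof}

For simple groups we use a theorem of Vdovin~\cite{Vd}: \emph{if $T$ is not isomorphic to any $\PSL_2(q)$, then $|A|^3<|T|$ for every abelian subgroup $A$ of $T$.} In particular, $\rho(T)>|T|^{1/3}$ for these groups. The few small groups that need individual attention are in Table~\ref{table1}.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|lrrl|}\hline
$X$&$|X|$&$\meo(X)$&$\rho(X)$\\\hline\hline
$\Alt(5)$&$60$&$5$&$12/5$\\
$\PSL_2(7)$&$168$&$7$&$24/7$\\
$\Alt(6)$&$360$&$5$&$72/5$\\
$\Alt(7)$&$2520$&$7$&$>48$\\
$\PSL_3(4)$&$20160$&$7$&$>48$\\\hline
$\Alt(5)^2$&$60^2$&$15$&$16$\\
$\Alt(5)^t$, $t\geq 3$&$60^t$&$30$&$\geq 240$\\
$\PSL_2(7)^2$&$168^2$&$28$&$36$\\
$\PSL_2(7)^t$, $t\geq 3$&$168^t$&$84$&$\geq 672$\\\hline
\end{tabular}
\caption{Small cases for Lemma~\ref{quasi}}\label{table1}
\end{center}
\end{table}

\begin{lemma}\label{quasi}
Let $L$ be a perfect group with $\Z L$ cyclic and $L/\Z L\cong T^t$. Then $|\Z L|$ divides $\mu(T)$ and $\rho(L)\geq 1$. If $|\Z L|$ is odd, then $\rho(L)\geq 16$, or $L\cong\PSL_2(q)$ for some $q\geq 5$, or $L\cong 3.\Alt(6)$.
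\end{lemma}
\begin{proof}
Write $\zeta=|\Z L|$. As $\Z L$ is a cyclic quotient of the multiplier of $T^t$, we see that $\zeta$ divides $\mu(T)$. Moreover,
\begin{equation}\label{eq:rho}
\rho(L)\geq\rho(T^t)/\zeta\geq\rho(T)^t/\zeta.
\end{equation}

Suppose that $T=\PSL_2(q)$, where we may assume that $q\geq 5$. Then $\mu(T)\leq 2$, except that $\mu(T)=6$ when $q=9$. Also $\meo(T)\leq q$ for odd $q$ and $\meo(T)=q+1$ for even $q$, so that $\rho(T)\geq 4$ for $q\geq 8$. Now~\eqref{eq:rho} and Table~\ref{table1} give $\rho(L)\geq 1$, and they give $\rho(L)\geq 16$ when $\zeta$ is odd and $t\geq 2$.

Now suppose that $T$ is not isomorphic to any $\PSL_2(q)$. The only such group of order less than $16^3$ is $\Alt(7)$, and the only ones of order less than $48^3$ with $3\mid\mu(T)$ are $\Alt(7)$ and $\PSL_3(4)$. By Vdovin's theorem and Table~\ref{table1}, we have $\rho(T)\geq 16$, and $\rho(T)\geq 48$ if $3\mid\mu(T)$. This proves the lemma unless $\zeta>12$, or $\zeta$ is odd and at least $5$. In these cases $T$ is $\PSL_r(q)$ or $\PSU_r(q)$, and $\zeta$ divides $\gcd(r,q-1)$ or $\gcd(r,q+1)$ respectively. Thus $r\geq\zeta\geq 5$ and $|T|\geq q^{10}\geq(\zeta-1)^{10}>(16\zeta)^3$. Hence $\rho(T)>16\zeta$, as required.
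\end{proof}

The last lemma of this section is not needed for cubic graphs. Fix $d\geq 3$ and let $\pi$ be the set of primes not exceeding $d$. For distinct $p,\ell\in\pi$ and $j\geq 1$, we have
\begin{equation}\label{eq:lte}
(p^j-1)_\ell\leq(p^{2(\ell-1)j}-1)_\ell=(p^{2(\ell-1)}-1)_\ell\, j_\ell\leq d^{2d}j.
\end{equation}

\begin{lemma}\label{asymp}
\begin{enumerate}
\item[(i)] If $|T|$ is large enough in terms of $d$, then $|\Aut(T)|\leq|T|^2$, $\mu(T)\leq|T|^{1/8}$ and $|T|_{\pi'}\geq|T|^{1/4}$. In particular, there are only finitely many simple $\pi$-groups.
\item[(ii)] For each $\eta>0$ there is an integer $D$ such that, for every $T$, either $\meo(\Aut(T))\leq|T|^\eta$, or $\mu(T)\leq D$ and $T$ embeds in $\GL_D(\mathbb F)$ for some finite field $\mathbb F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we may ignore finitely many groups. As $|T|\to\infty$, both $|\Out(T)|$ and $\mu(T)$ are $|T|^{o(1)}$. If $T=\Alt(r)$, then $\meo(T)\leq 2^r$ and $|T|_\pi\leq 2^{dr}$, and these are also $|T|^{o(1)}$.

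Suppose that $T$ is of Lie type in characteristic $p$. Using the natural module for classical groups, and a module of dimension at most $248$ for exceptional groups, we have $T\leq\PGL_r(Q)$, where $Q=p^f$ and $|T|\geq Q^{\varepsilon r^2}$ for an absolute constant $\varepsilon>0$. Then $\meo(T)\leq Q^r\leq|T|^{1/(\varepsilon r)}$. This gives the first alternative in~(ii) when $r\geq 2/(\varepsilon\eta)$. For smaller $r$ the second alternative holds, because $\mu(T)\leq\max\{12,r\}$ and $T$ embeds in $\GL_{r^2}(Q)$.

The order formulae give $|T|^{1/3}\leq|T|_p\leq|T|^{1/2}$, which proves~(i) if $p\notin\pi$. If $p\in\pi$, then $fr\to\infty$ as $|T|\to\infty$. For $\ell\in\pi\setminus\{p\}$, it follows from~\eqref{eq:lte} that
\[|T|_\ell\leq\prod_{i=1}^r(p^{fi}-1)_\ell\leq(d^{2d}fr)^r=|T|^{o(1)}.\]
Hence $|T|_{\pi'}\geq|T|^{1/2-o(1)}$.
\end{proof}

\section{Cubic arc-transitive graphs}\label{sec:cubic}

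This section is devoted to Proposition~\ref{cubic}, a form of Theorem~\ref{MAIN}~(i) that makes no assumption on cycle lengths. The link between the two is the following well-known parity argument.

\begin{lemma}\label{flip}
Let $\Gamma$ be a regular graph of odd valency $d$, and let $C\leq\Aut(\Gamma)$ be semiregular with an odd number $k$ of orbits on vertices. Then some involution in $C$ reverses an edge.
\end{lemma}
\begin{proof}
The group $C$ has $dk$ orbits on arcs. As $dk$ is odd, one of these is mapped to itself when all arcs are reversed. So some $z\in C$ reverses an edge. Then $z^2$ fixes a vertex, and hence $z^2=1$.
\end{proof}

Let $\Gamma$ be a connected cubic $G$-arc-transitive graph, let $v$ be a vertex and let $L\trianglelefteq G$. By~\cite{DM,Tut}, the stabiliser $G_v$ is one of
\begin{equation}\label{eq:stab}
C_3,\quad\Sym(3),\quad\Sym(3)\times C_2,\quad\Sym(4),\quad\Sym(4)\times C_2.
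\end{equation}
If $L$ has more than two orbits on vertices, then by~\cite{Lor} $L$ is semiregular, $\Gamma_L$ is cubic, and $G/L$ is faithful and arc-transitive on $\Gamma_L$. If $L$ has exactly two orbits, then these form a bipartition of $\Gamma$. Finally, if $L_v\neq 1$, then by connectivity $L_v$ acts non-trivially, and hence transitively, on the neighbours of $v$.

\begin{proposition}\label{cubic}
Let $\Gamma$ be a connected cubic $G$-arc-transitive graph of order $n$, and let $C$ be a cyclic subgroup of $G$ of order $m$. If $C$ contains an involution $z$ reversing an edge, then $m^2\leq 6n$.
\end{proposition}
\begin{proof}
Take a counterexample with $n$ as small as possible. We begin with three observations about a non-trivial normal subgroup $L$ of $G$. Write $a=|C:C\cap L|$.

\smallskip
(A) \emph{If $|C\cap L|^2\leq|L|$, then $L$ has at most two orbits.}
Otherwise $\Gamma_L$ is a cubic $G/L$-arc-transitive graph of order $n/|L|$, the image of $z$ is an involution reversing an edge, and $|CL/L|^2\geq m^2/|L|>6n/|L|$. This contradicts the choice of $n$.

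\smallskip
(B) \emph{If $L$ has exactly two orbits, then $C=\langle z\rangle\times C_0$ with $|C_0|$ odd. Moreover, either $a=2$, or $a=6$ and $L_v=1$.}
Indeed, the unique involution $z$ of $C$ interchanges the two parts of $\Gamma$, so the subgroup $C_0$ of $C$ preserving the parts has odd order. The odd part of $|G:L|=2|G_v:L_v|$ is $3$ if $L_v=1$, and is $1$ otherwise.

\smallskip
(C) \emph{If $L$ has at most two orbits, then $\rho(L)<16$.}
We first check that $a^2|L|\leq 96n$. If $L$ has two orbits, then $2|L|=n|L_v|$ and this follows from~(B) and~\eqref{eq:stab}. If $L$ is transitive, then $|L|=n|L_v|$ and $G/L\cong G_v/L_v$. When $L_v=1$ we have $a\leq\meo(G_v)\leq 6$. When $L_v\neq 1$, the quotient $G_v/L_v$ is a $2$-group, and so is elementary abelian by~\eqref{eq:stab}. Then either $a=1$ and $|L_v|\leq 48$, or $a=2$ and $|L_v|\leq 24$. The inequality holds in each case, and so
\[6n<m^2\leq a^2\meo(L)^2\leq 96n/\rho(L).\]

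\smallskip
We now show that $\Op 2G=1$. Suppose not, and let $L$ be a minimal normal $2$-subgroup of $G$. If $L$ has more than two orbits, then adjacent vertices lie in different $L$-orbits. So $z\notin L$ and $C\cap L=1$, contradicting~(A). If $L$ has two orbits, then $|G|_{2'}=3$, and~(B) gives $m\leq 6$. This is impossible because a bipartite cubic graph has $n\geq 6$. If $L$ is transitive, then $\Gamma$ is a Cayley graph of an elementary abelian $2$-group, so it is $K_4$ or the cube. Then $n=4$ and $m\leq 4$, or $n=8$ and $m\leq 6$, and again we have a contradiction.

Next we claim that, for odd $p$, there is no normal subgroup $L$ of exponent $p$ with $|C\cap L|^2\leq|L|$. Suppose that $L$ is such a subgroup. As $n$ is even, $L$ has exactly two orbits by~(A). If $a=2$, then $m^2\leq 4|L|=2n|L_v|\leq 6n$. So, by~(B), we have $a=6$, $L_v=1$ and $n=2|L|$. The inequality $m^2>6n$ now gives
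\[|C\cap L|^2\leq|L|<3|C\cap L|^2.\]
Hence $|C\cap L|=p$, $|L|=p^2$ and $|C_0|=3p$. The group $H=LC_0$ has order $3p^2$, and its orbits are the two parts of $\Gamma$. Each vertex stabiliser in $H$ has order $3$, and is transitive on the corresponding neighbourhood because arc stabilisers are $2$-groups. By connectivity, for an edge $\{u,v\}$ the group $\langle H_u,H_v\rangle$ is transitive on the $3p^2$ edges. Therefore $H$ is generated by elements of order $3$. If $p=3$, then $H$ has order $27$ and class at most $2$, so it has exponent $3$; but $C_0$ is cyclic of order $9$. If $p>3$, then by coprime action $L=\cent LH\times[L,H]$, where $\cent LH\geq C\cap L\neq 1$. So the abelian group $H/[L,H]$ has order divisible by $p$, which is impossible. This proves the claim.

By the claim and Lemma~\ref{pgroup}, $\Op pG$ is cyclic for each odd $p$. The claim also shows that every normal subgroup of order $p$ lies in $C$. Thus $\Fit G$ is cyclic of odd order, and $z$ inverts none of its non-trivial Sylow subgroups. So $z$ centralises $\Fit G$, while $z\notin\Fit G$. It follows that $G$ has a component.

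Let $L$ be the normal closure of a component. Then $\Z L\leq\Fit G$ is cyclic of odd order. By Lemma~\ref{quasi} and~(A), $L$ has at most two orbits. Then Lemma~\ref{quasi} and~(C) show that $L\cong\PSL_2(q)$ with $q\geq 5$, or $L\cong 3.\Alt(6)$.

Put $M=\cent GL$. The group $M/\Z L$ embeds in $G/L$, whose order divides $96$. So $M$ is soluble, and $\Fit M\leq\Fit G$ is a self-centralising cyclic normal subgroup of $M$ of odd order. By Lemma~\ref{cyclic}, $\meo(M)\leq|\Z L|\,|G:L|_{2'}$. Let $m_0$ be the order of the image of $C$ in $G/M\leq\Aut(L)\leq\Aut(L/\Z L)$. Since $n$ is even and is divisible by $|L:L_v|$, one of the following holds:
\begin{enumerate}
\item[(a)] $L_v=1$, $m\leq 3|\Z L|m_0$ and $n\geq|L|$;
\item[(b)] $L_v\neq 1$, $m\leq|\Z L|m_0$ and $n$ is a multiple of $2|L|_{2'}/3$.
\end{enumerate}

Assume that $L\cong\PSL_2(q)$. As $q\geq 5$, we have $\meo(\Aut(L))=q+1$ by~\cite[Table~3]{GMPSorders}. In case~(a),
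\[6n\geq 3q(q^2-1)\geq 9(q+1)^2\geq m^2.\]
In case~(b), since $|L|_{2'}\geq q(q-1)/2$, we have $6n\geq 2q(q-1)\geq(q+1)^2\geq m^2$. Both are contradictions.

Finally assume that $L\cong 3.\Alt(6)$. An element of $\Aut(\Alt(6))$ has order $10$ or at most $8$. Those of order $10$ lie in $\PGL_2(9)\setminus\PSL_2(9)$, and they invert the centre of $3.\Alt(6)$; see~\cite[pp.~4--5]{ATLAS}. As $\Z L$ is a normal subgroup of order $3$, it lies in $C$, and so $m_0\leq 8$. In case~(a) we obtain $m^2\leq 72^2<6\cdot 1080\leq 6n$. So~(b) holds, $m\leq 24$ and $90\mid n$. Now $m^2>6n$ forces $m=24$ and $n=90$. Since $4\mid m$, it follows from~(B) that $L$ is transitive. So $L$ is arc-transitive with $|L_v|=12$, and $L_v\cong\Sym(3)\times C_2$ by~\eqref{eq:stab}. This group has no central element of order $3$, and hence embeds in $\Alt(6)$. But $\Alt(6)$ has no element of order $6$. This final contradiction completes the proof.
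\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}~(i)]
Let $C\leq\Aut(\Gamma)$ be cyclic and semiregular with $k$ orbits, so that $|C|=n/k$. By Lemma~\ref{flip} and Proposition~\ref{cubic} we have $(n/k)^2\leq 6n$, that is, $n\leq 6k^2$.
\end{proof}

\section{Kernels of normal quotients}\label{sec:kernels}

In higher valency, a normal subgroup with many orbits need not be semiregular, and need not be the whole kernel of the action on its orbits. The goal of this section is Proposition~\ref{step}, which shows that these difficulties cost only a constant factor.

\begin{notation}\label{not2}{\rm
Fix $d\geq 3$ and let $\pi$ be the set of primes not exceeding $d$. A quantity is \emph{bounded} if it is bounded above in terms of $d$, and $x\ll y$ means that $x/y$ is bounded. Throughout this section $\Gamma$ is a connected graph of valency at most $d$, the group $G\leq\Aut(\Gamma)$ is vertex-transitive, and $v$ is a vertex. By connectivity, $G_v$ is a $\pi$-group. Note that a cyclic normal subgroup of $G$ is semiregular, because all of its subgroups are normal in $G$.

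For $L\trianglelefteq G$, let $b(L)$ be the length of the $L$-orbits, and let $L^*$ be the kernel of the action of $G$ on the set of these orbits. Then $L^*=L(L^*)_v$, and the pair $(\Gamma_L,G/L^*)$ satisfies the same hypotheses as $(\Gamma,G)$. If $\Gamma_L$ and $\Gamma$ have the same valency, then the neighbours of each vertex lie in distinct $L$-orbits, and so by connectivity $L^*$ is semiregular. The groups $(L^*)^B$ induced by $L^*$ on its orbits $B$ are all isomorphic, and hence have the same exponent as $L^*$. Finally, if $L\leq M\trianglelefteq G$ and $\bar M$ is the image of $M$ in $G/L^*$, then $M^*$ is the preimage of $\bar M^*$, so that
\begin{equation}\label{eq:mult}
b(M)=b(L)\,b(\bar M)\quad\textrm{and}\quad\meo(M^*)\leq\meo(L^*)\meo(\bar M^*).
\end{equation}}
\end{notation}

\begin{lemma}\label{exponent}
If $L\trianglelefteq G$ and $|L_v|\leq a$, then the exponent of $L^*/L$ is bounded in terms of $a$ and $d$.
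\end{lemma}
\begin{proof}
Put $e=a!\,(a\cdot a!)!$ and let $x\in L^*$. For each vertex $v$, the set $xL\cap G_v$ is a coset $x_vL_v$. In the group $\langle x_v\rangle L_v$, the subgroup $\langle x_v^{a!}\rangle$ is central and has index $i\leq a\cdot a!$. The transfer into this subgroup is the map $y\mapsto y^i$. Hence $y\mapsto y^e$ is a homomorphism on $\langle x_v\rangle L_v$, and it is trivial on $L_v$. Thus, for every $x\in L^*$ and every $v$, all elements of $xL\cap G_v$ have the same $e$th power.

If $u$ is adjacent to $v$, then $x_v^{d!}$ and $x_u^{d!}$ both lie in $x^{d!}L\cap G_u$, and so $x_v^{d!e}=x_u^{d!e}$. By connectivity $x_v^{d!e}$ fixes every vertex. Therefore $x^{d!e}\in L$.
\end{proof}

\begin{lemma}\label{abelian}
If $V$ is an elementary abelian normal $p$-subgroup of $G$ with $p\in\pi$, then $\meo(V^*)^2\ll b(V)$.
\end{lemma}
\begin{proof}
Let $B$ be a $V$-orbit, of length $p^t$. Then $(V^*)^B$ is a $\pi$-subgroup of $\AGL_t(p)\leq\GL_{t+1}(p)$. A $p$-element of $\GL_{t+1}(p)$ has order at most $p(t+1)$. For $\ell\neq p$, the order of an $\ell$-element divides $p^j-1$ for some $j\leq t+1$. By~\eqref{eq:lte}, the exponent of $V^*$ is at most $(d^{2d}(t+1))^d$, and the square of this number is $\ll 2^t$.
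\end{proof}

We now turn to non-abelian minimal normal subgroups. For those of bounded dimension we use the theorem of Larsen and Pink~\cite[Theorem~0.2]{LP}: \emph{a finite subgroup $X$ of $\GL_D(\mathbb F)$, where $\mathbb F$ has characteristic $p>0$, has normal subgroups $X_3\leq X_2\leq X_1$ such that $|X:X_1|$ is bounded in terms of $D$, $X_1/X_2$ is a direct product of simple groups of Lie type, $X_2/X_3$ is abelian, and $X_3$ is a $p$-group.} We combine this with a stabilisation argument for subgroups of bounded index, in the spirit of~\cite{BL}.

\begin{lemma}\label{linear}
Let $V$ be a non-abelian minimal normal subgroup of $G$ that embeds in $\GL_D(\mathbb F)$ for some finite field $\mathbb F$. Then $|V_v|$ is bounded in terms of $d$ and $D$.
\end{lemma}
\begin{proof}
In this proof we allow bounds to depend on $D$. Apply the Larsen--Pink theorem to the $\pi$-group $V_v$. Each simple factor of $X_1/X_2$ has bounded order by Lemma~\ref{asymp}~(i), and this order is divisible by a prime $\ell\in\pi$ different from the characteristic. A Sylow $\ell$-subgroup of $X_1$ is monomial over the algebraic closure of $\mathbb F$, and so can be generated by $2D$ elements. Hence there are at most $2Dd$ simple factors. So $X_2$ has bounded index in $V_v$. As $X_2'$ is a $p$-group, we have $\cent V{X_2'}\neq 1$.

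Write $X^{(0)}=X$ and $X^{(1)}=X'$, and fix $i\in\{0,1\}$. We claim that \emph{if $V_v$ has a subgroup $X$ of bounded index with $\cent V{X^{(i)}}\neq 1$, then $V_v$ has a subgroup $Y$ of bounded index with $Y^{(i)}=1$.} The lemma follows from this: with $i=1$ we obtain an abelian subgroup of bounded index, to which we apply the claim with $i=0$.

For $X\leq V$, let $h(X)$ be the greatest length of a strictly increasing chain of centralisers in $V$ (of subsets of $V$) from $1$ to $\cent V{X^{(i)}}$. Each centraliser is the intersection of $V$ with its linear span in the matrix algebra, so $h(X)\leq D^2$. If $Y\leq X$, then $h(Y)\geq h(X)$, with equality only if $\cent V{Y^{(i)}}=\cent V{X^{(i)}}$.

Let $J_0$ be the index in the hypothesis of the claim, and put $J_{j+1}=dJ_j^2$. Let $h_j$ be the maximum of $h(X)$ over the subgroups $X$ of $V_v$ of index at most $J_j$. By vertex-transitivity, $h_j$ does not depend on $v$. Since $1\leq h_0\leq h_1\leq\cdots\leq D^2$, there is some $j\leq D^2$ with $h_j=h_{j+1}$. Call $X$ \emph{extremal at $v$} if $X$ has index at most $J_j$ in $V_v$ and $h(X)=h_j$.

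Let $u$ and $v$ be equal or adjacent, let $X$ be extremal at $v$, and let $Y$ be extremal at $u$. Then
\[|V_v:X\cap Y|\leq|V_v:X|\,|V_v:V_v\cap V_u|\,|V_u:Y|\leq J_{j+1}.\]
So $h(X\cap Y)=h_j$, and hence $\cent V{X^{(i)}}=\cent V{(X\cap Y)^{(i)}}=\cent V{Y^{(i)}}$. By connectivity, the subgroup $W=\cent V{Y^{(i)}}$ is the same for all extremal subgroups $Y$ at all vertices. Therefore $W\trianglelefteq G$. As $h_j\geq 1$ we have $W\neq 1$, and so $W=V$. Thus $Y^{(i)}\leq\Z V=1$, which proves the claim.
\end{proof}

\begin{lemma}\label{nonabelian}
If $V$ is a minimal normal subgroup of $G$ that is a direct power of $T$, then $\mu(T)\meo(V^*)^2\ll b(V)$.
\end{lemma}
\begin{proof}
Write $K=V^*$ and $b=b(V)$. Let $B$ be the $V$-orbit containing $v$, and let $V^B\cong T^t$. We have $K^B=V^BK_v^B$, and the $\pi$-group $K_v^B$ acts faithfully by conjugation on the transitive group $V^B$. So $K_v^B$ embeds in $\Aut(T)\wr\Sym(t)$. As a $\pi$-subgroup of $\Sym(t)$ has exponent at most $t^d$, we obtain
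\begin{equation}\label{eq:crude}
\meo(K)\leq\exp(K^B)\leq|T|\,|\Aut(T)|\,t^d.
\end{equation}

Suppose first that $|T|$ is bounded. Choose a minimal set $T_1,\ldots,T_s$ of simple factors of $V^B$ whose product is transitive. By minimality, the orbit lengths of $T_1\cdots T_i$ at least double at each step, and so $b\geq 2^s$. The product of the other factors centralises a transitive group and so is semiregular, giving $b\geq 2^{t-s}$. Thus $b\geq 2^{t/2}$, and the result follows from~\eqref{eq:crude}.

We may therefore assume that the inequalities in Lemma~\ref{asymp}~(i) hold. Then $T$ is not a $\pi$-group, so $V$ is faithful on $B$, and
\[b=|V:V_v|\geq|T|_{\pi'}^t\geq|T|^{t/4}.\]
If $t\geq 28$, then~\eqref{eq:crude} gives $\mu(T)\meo(K)^2\leq|T|^7t^{2d}\ll|T|^72^{t/4-7}\leq b$. So assume that $t<28$, and apply Lemma~\ref{asymp}~(ii) with $\eta=1/(16(28+2d))$.

Suppose that $\meo(\Aut(T))\leq|T|^\eta$. As $K/V$ is a $\pi$-group, each $\pi'$-element of $K$ lies in $V$ and has order at most $|T|^{t\eta}$. For $\ell\in\pi$, the $\ell$-elements of $V^B$ and of $K_v^B$ have order at most $|T|^\eta$ and $t|T|^\eta$ respectively. So the $\ell$-elements of $K$ have order at most $t|T|^{2\eta}$. Hence $\meo(K)\leq t^d|T|^{(t+2d)\eta}\ll|T|^{1/16}$, and $\mu(T)\meo(K)^2\ll|T|^{1/4}\leq b$.

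In the remaining case, $\mu(T)$ is bounded and $V$ is a linear group of bounded degree. Then $|V_v|$ is bounded by Lemma~\ref{linear}. Now Lemmas~\ref{exponent} and~\ref{quasi} give $\meo(K)^2\ll\meo(V)^2\leq|V|\ll b$.
\end{proof}

We can now put these lemmas together.

\begin{proposition}\label{step}
Suppose that $G$ has no self-centralising cyclic normal subgroup. Then $G$ has a normal subgroup $L\neq 1$ such that $\meo(L^*)^2\ll b(L)$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\rho(L)\geq 1$;
\item[(ii)] $L\cong Q_8$ and $G/L$ has abelian Sylow $2$-subgroups.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that some $\Op pG$ satisfies the hypothesis of Lemma~\ref{pgroup}, and let $L$ be the subgroup provided by that lemma, so that~(i) holds. If $p\in\pi$, then we apply Lemma~\ref{abelian} to $\Phi(L)$ and to the image of $L$ in $G/\Phi(L)^*$, and use~\eqref{eq:mult}. If $p\notin\pi$, then $L$ is semiregular, and Lemma~\ref{exponent} gives $\meo(L^*)^2\ll\meo(L)^2\leq|L|=b(L)$.

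So we may assume that $\Op pG$ is cyclic for odd $p$, and that $\Op 2G$ is cyclic, dihedral of order at least $8$, semidihedral or generalised quaternion. In particular, $F=\Fit G$ has cyclic centre.

Suppose that $G$ has a component, with normal closure $L$, and write $L/\Z L\cong T^t$. Then $A=\Z L\leq\Z F$ is cyclic. By Lemma~\ref{quasi}, (i) holds and $|A|\leq\mu(T)$. As $A$ is semiregular, Lemma~\ref{exponent} gives $\meo(A^*)\ll|A|=b(A)$. If $L\leq A^*$, then $L=AL_v$ and so $L=L'\leq L_v$, which is absurd. Hence $L\cap A^*=A$, and the image $V$ of $L$ in $G/A^*$ is a minimal normal subgroup isomorphic to $T^t$. By~\eqref{eq:mult} and Lemma~\ref{nonabelian},
\[\meo(L^*)^2\ll|A|\,\mu(T)\meo(V^*)^2\ll b(A)\,b(V)=b(L).\]

Finally suppose that $G$ has no component, so that $\cent GF=\Z F$. Assume that $\Op 2G\not\cong Q_8$. Then $F$ has a characteristic cyclic subgroup $Z$ of index at most $2$ with $\cent FZ=Z$. The group $\cent GZ$ acts trivially on both $Z$ and $F/Z$, so $\cent GZ/\Z F$ is abelian. As $\Z F\leq Z$ is central in $\cent GZ$, the latter group is nilpotent. So it lies in $F$ and equals $Z$, contrary to our hypothesis. Therefore $L=\Op 2G\cong Q_8$. Now $G/F$ embeds in $\Out(F)$, which is the direct product of $\Sym(3)$ and an abelian group. Since $|F:L|$ is odd, (ii) holds. Two applications of Lemma~\ref{abelian}, as in the first paragraph, give $\meo(L^*)^2\ll b(L)$.
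\end{proof}

\section{Graphs of arbitrary valency}\label{sec:final}

We continue to use Notation~\ref{not2}. To prove Theorem~\ref{STRUCT} we apply Proposition~\ref{step} repeatedly. The number of steps is unbounded, but a constant factor is lost in at most $d+1$ of them.

\begin{proof}[Proof of Theorem~\ref{STRUCT}]
Let $c_0\geq 1$ be the constant implied in Proposition~\ref{step}. For a pair $(\Gamma,G)$ as in Notation~\ref{not2}, let $\delta(\Gamma,G)$ be the valency of $\Gamma$, increased by $1$ if the Sylow $2$-subgroups of $G$ are non-abelian. We show by induction on $|G|$ that $G$ has a normal subgroup $N=N^*$ satisfying~(ii) and
\begin{equation}\label{eq:ind}
\meo(N)^2\leq c_0^{\delta(\Gamma,G)}b(N).
\end{equation}

If $G$ has a self-centralising cyclic normal subgroup, then take $N=1$. Otherwise let $L$ be as in Proposition~\ref{step}, apply the inductive hypothesis to $(\Gamma_L,G/L^*)$, and let $N$ be the preimage in $G$ of the resulting subgroup. Then $N=N^*$ and~(ii) holds. Clearly $\delta(\Gamma_L,G/L^*)\leq\delta(\Gamma,G)$. If this inequality is strict, then~\eqref{eq:ind} follows from~\eqref{eq:mult} and $\meo(L^*)^2\leq c_0b(L)$. If equality holds, then we are not in case~(ii) of Proposition~\ref{step}, so $\rho(L)\geq 1$. Moreover, $\Gamma_L$ and $\Gamma$ have the same valency, so $L^*=L$ is semiregular. Thus $\meo(L^*)^2\leq|L|=b(L)$, and~\eqref{eq:ind} follows again. This proves~(i) and~(ii), with $c=c_0^{(d+1)/2}$.

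Write $\bar G=G/N$ and let $n$ be the order of $\Gamma$. As $Z$ is semiregular on $\Gamma_N$, we have $|Z|\leq n/b$. If $g\in G$ has at most $k$ cycles, then by~(i) and Lemma~\ref{cyclic}
\[\frac nk\leq|g|\leq\meo(N)\meo(\bar G)\leq c\sqrt b\,|Z|\leq\frac{cn}{\sqrt b}.\]
This gives~(iii).

Suppose that $G$ is arc-transitive. If $N$ is transitive, then $\bar G=1$ and~(iv) is clear. Otherwise $\Gamma_N$ is $\bar G$-arc-transitive and its valency divides $d$. Let $x\in\bar G$ reverse an edge $\{u,w\}$ of $\Gamma_N$, so that $\bar G=\langle\bar G_u,x\rangle$ by connectivity. The group $\bar G_u$ embeds in $\bar G/Z$, and so is abelian. Hence $\bar G_u\cap\bar G_w$ is normalised by both $\bar G_u$ and $x$, and is therefore trivial. Thus $x^2=1$ and $|\bar G_u|$ divides $d$. Since $\bar G/Z$ is abelian, we obtain $|\bar G:Z\bar G_u|\leq 2$, and~(iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}~(ii)]
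Let $G=\Aut(\Gamma)$, let $N$, $Z$ and $c$ be as in Theorem~\ref{STRUCT}, and use bars for images in $\bar G=G/N$. Let $C\leq G$ be cyclic and semiregular with $k$ orbits. By Lemma~\ref{flip}, some involution $z\in C$ reverses an edge. Every edge is then reversed by a conjugate of $z$, so these conjugates generate a vertex-transitive group.

Put $Y=\bar C\cap Z$ and $X=\cent{\bar G}Y$. Both are normal in $\bar G$, and $X$ contains $Z$ and all conjugates of $\bar z$. So $X$ is generated by these conjugates together with a vertex stabiliser $X_u$. As $X_u$ embeds in $\bar G/Z$, its order divides $2d$. Therefore $X/X'$ has exponent dividing $2d$. Since $Y$ is central in $X$, the transfer $X\to Z$ maps each $y\in Y$ to $y^{|X:Z|}$. As $|X:Z|$ divides $2d$, we deduce that the order of the cyclic group $Y$ divides $4d^2$. Hence $|\bar C|\leq 8d^3$, and
\[n/k=|C|\leq 8d^3\meo(N)\leq 8d^3c\sqrt n.\]
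Thus $n\leq 64d^6c^2k^2$.
\end{proof}

\begin{remark}\label{sharp}{\rm
The exponent $2$ cannot be lowered for any odd $d\geq 3$. Let $p\equiv 1\pmod d$ be a prime and let $\omega\in\mathbb F_p^*$ have order $d$. On $\mathbb F_p^2\times\{0,1\}$, join $(x,y,0)$ to $(x+\omega^i,y+\omega^{-i},1)$ for all $i$. This graph has valency $d$, and it is connected because the points $(\omega^i,\omega^{-i})$ are not collinear. It is arc-transitive, since it admits the translations, the map $(x,y,e)\mapsto(\omega x,\omega^{-1}y,e)$ and the involution $(x,y,e)\mapsto(-y,-x,1-e)$. This involution and the translation by $(1,-1)$ generate a semiregular cyclic group of order $2p$. So we have a $k$-circulant of order $2k^2$ with $k=p$ odd.}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{LOCAL}]
Suppose that $R'$ is transitive, let $\Gamma$ have order $n$, and let $N$, $Z$ and $c$ be as in Theorem~\ref{STRUCT}. The image of $G_v$ in $G/N$ meets $Z$ trivially and so is abelian. Hence $G_v'\leq N$, and the neighbours of $v$ lie in a single $N$-orbit. So the connected graph $\Gamma_N$ has valency at most $1$, and $|G:N|\leq 2$. If $g\in G$ has at most $k$ cycles, then $n/k\leq|g|\leq 2c\sqrt n$. This proves~(i).

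Now suppose that $R\leq\Sym(d)$ and that $R'$ is intransitive. If $R_1$ is the stabiliser of the point $1$, then $R'R_1$ is a proper normal subgroup of $R$ with abelian quotient. Let $r$ be a prime dividing its index, and let $p$ be any of the infinitely many primes with $p\equiv 1\pmod r$. There is a non-trivial homomorphism $\chi\colon R\to\mathbb F_p^*$ that is trivial on $R_1$. For $i=1^x$ with $x\in R$, put $\chi_i=\chi(x)$; this does not depend on the choice of $x$.

Define a graph $\Gamma$ on $\{1,\ldots,d\}\times\mathbb F_p\times\{0,1\}$ by joining $(i,s,0)$ to $(j,s+\chi_i\chi_j,1)$ for all $i$, $j$ and $s$. For each $i$ there is a walk of length $4$ from $(1,s,0)$ to $(1,s+(1-\chi_i)^2,0)$. As some $\chi_i\neq 1$, it follows that $\Gamma$ is connected. The translations of the second coordinate are automorphisms of $\Gamma$, as are the map $(i,s,e)\mapsto(i,-s,1-e)$ and, for $x,y\in R$, the map
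\[(i,s,0)\mapsto(i^x,\chi(xy)s,0),\qquad(j,s,1)\mapsto(j^y,\chi(xy)s,1).\]
Together they generate a vertex-transitive group $G\cong C_p\rtimes(R\wr\Sym(2))$. The stabiliser of $(1,0,0)$ is $R_1\times R$, and it induces $R$ on the neighbours. Finally, a non-trivial translation has $2d$ cycles of length $p$. This proves~(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} G.~M.~Bergman and H.~W.~Lenstra, Jr., Subgroups close to normal subgroups, \textit{J. Algebra} \textbf{127} (1989), 80--97.

\bibitem{CLP} M.~D.~E.~Conder, C.~H.~Li and P.~Poto\v{c}nik, On the orders of arc-transitive graphs, \textit{J. Algebra} \textbf{421} (2015), 167--186.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \textit{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{DM} D.~\v{Z}.~Djokovi\'c and G.~L.~Miller, Regular groups of automorphisms of cubic graphs, \textit{J. Combin. Theory Ser. B} \textbf{29} (1980), 195--230.

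\bibitem{FK} B.~Frelih and K.~Kutnar, Classification of cubic symmetric tetracirculants and pentacirculants, \textit{European J. Combin.} \textbf{34} (2013), 169--194.

\bibitem{GKLV} M.~Giudici, I.~Kov\'acs, C.~H.~Li and G.~Verret, Cubic arc-transitive $k$-multicirculants, \textit{J. Combin. Theory Ser. B} \textbf{125} (2017), 80--94. Statement numbers refer to arXiv:1603.01368.

\bibitem{Gor} D.~Gorenstein, \textit{Finite groups}, second edition, Chelsea, New York, 1980.

\bibitem{GMPScycles} S.~Guest, J.~Morris, C.~E.~Praeger and P.~Spiga, Finite primitive permutation groups containing a permutation having at most four cycles, arXiv:1307.6881.

\bibitem{GMPSorders} S.~Guest, J.~Morris, C.~E.~Praeger and P.~Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \textit{Trans. Amer. Math. Soc.} \textbf{367} (2015), 7665--7694.

\bibitem{KKMW} I.~Kov\'acs, K.~Kutnar, D.~Maru\v{s}i\v{c} and S.~Wilson, Classification of cubic symmetric tricirculants, \textit{Electron. J. Combin.} \textbf{19}(2) (2012), Paper~24.

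\bibitem{LP} M.~J.~Larsen and R.~Pink, Finite subgroups of algebraic groups, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem{Lor} P.~Lorimer, Vertex-transitive graphs: symmetric graphs of prime valency, \textit{J. Graph Theory} \textbf{8} (1984), 55--68.

\bibitem{Luc} A.~Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, \textit{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} \textbf{9} (1998), 241--243.

\bibitem{Pis} T.~Pisanski, A classification of cubic bicirculants, \textit{Discrete Math.} \textbf{307} (2007), 567--578.

\bibitem{PT} P.~Poto\v{c}nik and M.~Toledo, Cubic vertex-transitive graphs admitting automorphisms of large order, arXiv:2208.06189.

\bibitem{PTV} P.~Poto\v{c}nik, M.~Toledo and G.~Verret, On orders of automorphisms of vertex-transitive graphs, arXiv:2106.06750.

\bibitem{Tut} W.~T.~Tutte, A family of cubical graphs, \textit{Proc. Cambridge Philos. Soc.} \textbf{43} (1947), 459--474.

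\bibitem{Vd} E.~P.~Vdovin, Maximal orders of abelian subgroups in finite simple groups, \textit{Algebra and Logic} \textbf{38} (1999), 67--83.

\end{thebibliography}
\end{document}
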